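\documentclass[aps,prd,reprint,nofootinbib,amsmath,amssymb,floatfix]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{result}{Result}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Squeezing-Free Spatial Qubit Witness for Gravitationally Induced Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gravitationally induced entanglement between two masses in spatial superposition can be witnessed from position measurements, without embedded spins. The existing protocol for this requires the wavepackets to be squeezed by about seven orders of magnitude, and it assumes that the detectors measure Pauli operators of a two-level system. Here we remove both requirements. In each run one mass is located, while the other receives a random phase shift and is made to interfere. We prove that the resulting witness is valid for states of any dimension and for any local interference and detection stage, calibrated or not. We then construct a readout that never compresses a wavepacket, and prove that it is the fastest such readout among those consisting of a kick followed by a quadratic potential. With the mass, splitting and 30\,ms readout time of the existing protocol, the squeezing factor falls from $6\times10^6$ to 1 and the fringes become $2800$ times wider. We find that the witness tolerates, to leading order, all the dephasing that the entanglement of the spatial qubits survives, and that it needs a number of runs within a constant factor of the quantum limit.
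\end{abstract}

\maketitle

\section{Introduction}

No experiment has yet decided whether the gravitational field is a quantum system. Bose \emph{et al.}~\cite{bose} and Marletto and Vedral~\cite{mv} proposed to address the question with two masses, each in a superposition of two locations, that interact only through gravity. Local operations and classical communication preserve separability. Entanglement between the masses would therefore exclude every mediator that acts as a classical channel.

The leading designs read out this entanglement through a spin inside each mass~\cite{bose,white}, which requires closing two Stern--Gerlach interferometers. Yi, Sinha, Home, Mazumdar and Bose~\cite{yi} showed that the spins can be dropped. They treat the two locations of each mass as a \emph{spatial qubit}~\cite{yi0} and measure it by position detection. The price is a position squeezing of each wavepacket by about $10^7$, which they identify as the main new obstacle.

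\emph{The motivation for a squeezing-free protocol.} The squeezing is needed for two reasons. The readout must be fast, because both masses remain in superposition during it and keep interacting. Also, the packets are brought to overlap by spreading alone. A separate difficulty is that the witness is proved only for qubits with a known detector response. The signal is a few parts in $10^3$, so a small error in the model of the readout could imitate it.

We address all three points. Our witness interferes only one mass per run, so the readout need not be fast. Its validity does not depend on any model of the interference stage or of the fringe detector (Result~\ref{r1}). The fringes are produced with no squeezing, in the least possible time within a natural class of controls (Result~\ref{r2}). Finally, we compute the signal for the full Newtonian potential with an explicit error bound (Result~\ref{r3}).

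\emph{Relation to earlier work.} Our qubit witness is a relative of that of Chevalier, Paige and Kim~\cite{chev} and of the two-setting witnesses of T\'oth and G\"uhne~\cite{toth}. Feng and Vedral~\cite{feng} recently used one of its correlators to exclude restricted classical models without certifying entanglement. Criteria based on modular variables~\cite{gneiting} avoid the qubit assumption but need characterized measurements. We reduce to qubits by a squashing map, a tool from quantum optics~\cite{beaudry,moroder}. Phase averaging~\cite{caspar} and trusted rotations~\cite{garner} have also been used in other certification problems. Bell tests of gravity~\cite{kent,das} need less trust than we do, but for two weakly entangled qubits the Clauser--Horne--Shimony--Holt (CHSH) violation is of second order in the entangling phase. Our signal is of first order. The ingredients of our readout are known, and we credit them in Sec.~\ref{sec:bg2}. To our knowledge, the readout-independent witness and the optimality theorem are new.

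\section{Background: spatial qubit witnessing with squeezing}\label{sec:bg1}

In Ref.~\cite{yi} each mass $m$ starts in $(|L\rangle+|R\rangle)/\sqrt2$, where $|L\rangle$ and $|R\rangle$ are Gaussian packets of width $\sigma$ a distance $d$ apart. Gravity acts for a time $\tau$. The reference values, which we keep throughout, are
\begin{equation}\label{params}
\begin{aligned}
m&=10^{-15}\,{\rm kg},& d&=10\,\mu{\rm m},\\
\sigma&=0.4\,{\rm nm},& \tau&=3\,{\rm s},
\end{aligned}
\end{equation}
with a closest approach of $30\,\mu$m between the masses. A width $\sigma$ corresponds to the ground state of a trap of frequency
\begin{equation}
\omega_0=\frac{\hbar}{2m\sigma^2}=0.33\,{\rm s}^{-1}.
\end{equation}

The operator $\sigma_z=|L\rangle\langle L|-|R\rangle\langle R|$ is measured by finding the mass on one side. The operators $\sigma_x$ and $\sigma_y$ are measured by detectors at chosen points of the interference pattern. The witness combines $\sigma_x\otimes\sigma_x$, $\sigma_y\otimes\sigma_z$ and $\sigma_z\otimes\sigma_y$. To obtain a pattern within $T=30\,$ms, each packet is compressed from $0.85\,$nm to $1.5\times10^{-16}\,$m, a factor of $6\times10^6$, and then released. The resulting fringe period is
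\begin{equation}\label{freefringe}
\Lambda=\frac{2\pi\hbar T}{md}=2.0\,{\rm fm}.
\end{equation}

\section{Background: overlapping and magnifying wavepackets}\label{sec:bg2}

Two packets can also be made to overlap by deflecting them towards each other, as in the electron biprism~\cite{biprism}. Kicks and harmonic lenses serve related purposes in atom-chip interferometers~\cite{machluf,margalit}. An inverted harmonic potential magnifies fringes exponentially. This was proposed for levitated masses by Romero-Isart and coworkers~\cite{ori,pino,neumeier}, and has been applied to spin-based gravitational entanglement by Braccini, Serafini and Bose~\cite{braccini}.

The closest precedent for our readout is Ref.~\cite{ori}. It uses an eighth of a period in a trap of frequency $\lambda$, followed by the inverted potential $-m\lambda^2x^2/2$. That sequence still compresses a packet of width $\sigma$ on the way, by the factor $\sqrt{\lambda/\omega_0}$ (Appendix~\ref{app:readout}). For $\lambda=2\pi\times100\,$Hz this factor is 44. Our analysis uses the Ermakov equation, as is standard in the time-optimal control of trap expansions~\cite{chen,dupays}. The problem here differs in having a floor on the packet width and a prescribed fringe period.

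\section{Squeezing-free methodology for witnessing gravitational entanglement}

Let $x$ be the coordinate of a mass along its splitting, measured from the midpoint. Let $P_L$ and $P_R$ project onto $x<0$ and $x>0$, and put $Z=P_L-P_R$. At time $\tau$ each run proceeds as follows.
\begin{enumerate}
\item Choose a mass $j\in\{1,2\}$ and a phase $\vartheta\in\{0,\pm\pi/2,\pi\}$ uniformly at random.
\item Measure $Z$ on the \emph{other} mass, with outcome $z=\pm1$. Then park that mass at a place that does not depend on $z$.
\item Apply a weak potential pulse $e^{i\vartheta P_R}$ to mass $j$.
\item Send mass $j$ through a readout that returns a complex number $\zeta$ with $|\zeta|\le1$.
\end{enumerate}
In our implementation $\zeta=e^{-ikx}$, where $x$ is the detected position and $k$ is the fringe wavenumber. A missed detection is recorded as $\zeta=0$, so no run is discarded.

Define $\xi=2e^{i\vartheta}\zeta$ and the averages over runs with a given $j$,
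\begin{equation}
a_j=\langle{\rm Re}\,\xi\rangle_j,\qquad b_j=\langle z\,{\rm Im}\,\xi\rangle_j .
\end{equation}
Thus $a_j$ is the visibility of mass $j$, and $b_j$ measures how its fringes shift with the position of the other mass. The score of a run is $s={\rm Re}\,\xi+z\,{\rm Im}\,\xi$. For position detection it reads
\begin{equation}\label{score}
s=2\sqrt2\,\cos\!\left(kx-\vartheta+\frac{\pi z}{4}\right).
\end{equation}
In general $|s|\le2\sqrt2$ and $\langle s\rangle=(a_1+a_2+b_1+b_2)/2$.

\paragraph{Witnessing entanglement with an uncharacterized readout.}
We make three assumptions.
\begin{itemize}
\item[(A1)] The choice of $(j,\vartheta)$ is independent of the state at time $\tau$. The pulse is $e^{i\vartheta P_R}$, and $\vartheta$ reaches the readout only through the mass.
\item[(A2)] The outcome $z$ is that of a measurement of $Z$.
\item[(A3)] The readout is a measurement on mass $j$ alone, the same for both values of $z$.
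\end{itemize}
Nothing else is assumed about step~4. The masses may have any wavefunction, any temperature and any further degrees of freedom.

\begin{result}\label{r1}
Let $\rho$ be the state of the two masses at time $\tau$, and assume (A1)--(A3).

(a) There are local channels $\Phi_1,\Phi_2$, each mapping one mass to a qubit, such that in the state $(\Phi_1\otimes\Phi_2)(\rho)$
\begin{equation}\label{pauli}
\begin{aligned}
a_1&=\langle\sigma_x\otimes I\rangle,& b_1&=-\langle\sigma_y\otimes\sigma_z\rangle,\\
a_2&=\langle I\otimes\sigma_x\rangle,& b_2&=-\langle\sigma_z\otimes\sigma_y\rangle.
\end{aligned}
\end{equation}

(b) If $\rho$ is separable, then
\begin{equation}\label{crit}
|b_1|+|b_2|\le\sqrt{(1-a_1^2)(1-a_2^2)},
\end{equation}
and consequently $\langle s\rangle\le1$. Conversely, any four numbers with $|a_j|\le1$ that obey Eq.~\eqref{crit} are produced by some separable state and some readout.

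(c) The negativity of $\rho$ is at least $(\langle s\rangle-1)/2$.
\end{result}

The proof is in Appendix~\ref{app:witness}. The average over $\vartheta$ keeps only the part of the readout that connects the left side to the right side. That part obeys the duality relation between visibility and path predictability~\cite{gy,englert}, whatever the apparatus does. Anharmonic potentials, a wrong value of $k$, blur and position-dependent efficiency can therefore hide entanglement, but they cannot imitate it. The only coherent operation that must be trusted is a pulse with an action of order $\hbar$.

\paragraph{Gravity during the readout.}
After step~2 the other mass is a source at a known place. Once it is parked, its pull on mass $j$ is a fixed local potential, which counts as part of the readout in (A3). The time that has to be short is therefore the parking time $t_p$, and not the readout time $T$. Parking needs no coherence.

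Small violations of the assumptions shift the bound. Suppose the actual statistics lie within total variation distance $\epsilon$ of statistics obeying (A1)--(A3). Then separable states satisfy
\begin{equation}\label{robust}
\langle s\rangle\le1+4\sqrt2\,\epsilon .
\end{equation}
Appendix~\ref{app:stats} bounds the contributions to $\epsilon$. A coupling of Newtonian strength lasting $t_p=1\,$ms raises the bound by $6\times10^{-5}$. A relative error of $10^{-5}$ in the pulse amplitude raises it by about the same amount. A mediator that stored $z$ and acted on it after parking would violate (A3). Some such locality assumption is needed whenever the two measurements are not spacelike separated.

\paragraph{Readout without squeezing.}
Consider readouts that consist of a kick $e^{-iq|x|/2\hbar}$ followed by a potential $m\Omega^2(t)x^2/2$. The kick gives the two packets opposite momenta $\pm q/2$ and leaves their shapes unchanged. The function $\Omega^2$ is piecewise continuous and may have either sign. We require the packet centers to coincide at the detection time $T$.

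Let $\sigma r(t)$ be the width of a packet that enters in the ground state of frequency $\omega_0$. Its \emph{magnification} is $M=r(T)$, and its \emph{squeezing factor} is $S=1/\min_t r(t)$. So $S=1$ means that the packet is never compressed. The fringe period of any such readout can be written as
\begin{equation}\label{period}
\Lambda=\frac{2\pi}{|k|}=\frac{4\pi\sigma^2}{d}\,M\sin\psi,\qquad 0<\psi\le\frac\pi2 .
\end{equation}

\begin{result}\label{r2}
Fix $\lambda>0$ and $M\ge1$. Put $\kappa=\omega_0/\lambda$ and
\begin{equation}\label{times}
\begin{aligned}
t_2&=\frac1\lambda\arsinh\sqrt{\frac{M^2-1}{1+\kappa^2}},\\
\psi_0&=\arctan(\kappa\tanh\lambda t_2).
\end{aligned}
\end{equation}
For $\psi\in(0,\pi/2]$ with $\psi\ge\psi_0$, apply the kick $q=m\omega_0d\cot\psi$. Then set $\Omega^2=\omega_0^2$ for a time $t_1=(\psi-\psi_0)/\omega_0$, and $\Omega^2=-\lambda^2$ for the time $t_2$.

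(a) This readout has $S=1$, magnification $M$ and the period~\eqref{period}. The branch separation $\Delta(t)$ falls monotonically from $d$ to $0$. For every state supported in $|x|<d$, the mean of $\xi$ equals the exact coherence $2\langle e^{-ipd/\hbar}\rangle$.

(b) No readout in the class with $S=1$, $\Omega^2\ge-\lambda^2$ and the same $M$ and $\Lambda$ takes less time than $t_1+t_2$.

(c) Every readout in the class obeys
\begin{equation}\label{tradeoff}
T\ge\frac{\psi}{\omega_0S^2}.
\end{equation}
If $\Omega^2$ is unrestricted, this bound can be approached arbitrarily closely.
\end{result}

The proof is in Appendix~\ref{app:readout}. It also shows that the packets of our sequence stay at least as wide as $\sigma$ when the free flight of duration $\tau$ comes first.

Table~\ref{tab} evaluates three cases. In case A ($M=1$) there is no inverted potential, and the kick alone reproduces the fringes of Ref.~\cite{yi} with no squeezing. Case B takes the same 30\,ms, with $t_1=15.3\,$ms and $t_2=14.7\,$ms, and widens the fringes by a factor of $2800$. Case C ($\psi=\pi/2$) needs no kick and gives nanometer fringes. It is slow, which parking permits.

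Equation~\eqref{tradeoff} also says what squeezing can still buy. To obtain the fringes of case C in 30\,ms, the least squeezing factor is $12.6$. The sequence of Ref.~\cite{ori} reaches such fringes in a similar time with $S=44$, and Result~\ref{r1} applies to it as well.

\begin{table*}
\caption{\label{tab}Readouts for the parameters~\eqref{params}. Cases B and C use $M=5000$ and $\lambda=2\pi\times100\,$Hz. Here $w_T$ is the width of the pattern. The last two columns give the detector blur $\delta x$ and the relative error in $k$ that each cost a quarter of the ideal signal, when all fringes are used. The same criteria are applied to every row.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Readout & $T$ & Squeezing factor & $\Lambda$ & $w_T$ & $\delta x$ (m) & $\delta k/k$\\
\hline
Ref.~\cite{yi} & 30\,ms & $6\times10^6$ & 2.0\,fm & $20\,\mu$m & $1.3\times10^{-17}$ & $6\times10^{-13}$\\
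A & 30\,ms & 1 & 2.0\,fm & 0.57\,nm & $1.3\times10^{-17}$ & $2\times10^{-8}$\\
B & 30\,ms & 1 & 5.6\,pm & $2.8\,\mu$m & $3.6\times10^{-14}$ & $1\times10^{-8}$\\
C & 4.8\,s & 1 & 1.0\,nm & $2.0\,\mu$m & $6.4\times10^{-12}$ & $3\times10^{-6}$
\end{tabular}
\end{ruledtabular}
\end{table*}

\paragraph{Casimir screening and induced phase.}
A conducting plate between the masses screens their electromagnetic interaction~\cite{kamp}. We take both splittings parallel to the plate, with the masses a distance $D$ apart and confined in the normal direction~\cite{nguyen,schut}. The attraction to a flat plate is then independent of $x$ and does not affect the readout. The Newtonian potential is
\begin{equation}
U(x_1-x_2)=-\frac{Gm^2}{\sqrt{D^2+(x_1-x_2)^2}} .
\end{equation}
Its largest slope is $F=2Gm^2/(3\sqrt3D^2)$, and the entangling phase is
\begin{equation}
\chi=\frac{Gm^2\tau}{\hbar}\left(\frac1D-\frac1{\sqrt{D^2+d^2}}\right).
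\end{equation}
With $D=30\,\mu$m we have $\chi=3.25\times10^{-3}$. The collinear geometry of Ref.~\cite{yi} has the same closest approach, and its corresponding phase is $3.16\times10^{-3}$.

We model the environment by random momentum kicks, which damp $\rho(x,x')$ at a rate $\gamma(x-x')$. This covers gas collisions, thermal photons and white force noise. We take $\gamma$ to be nondecreasing on $[0,d]$ and write $\Gamma=\gamma(d)$.

\begin{result}\label{r3}
Let each mass start in an equal superposition of two translates, by $\pm d/2$, of a centered packet that may be pure or mixed. Let $w$ bound the rms width of that packet up to time $\tau$, in the absence of gravity. Neglect the weight of the packet beyond $d/2$ from its center, and the pull of the other mass after step~2. With the readout of Result~\ref{r2} and Gaussian detector blur $\delta x$,
\begin{equation}\label{signal}
\big|\langle s\rangle-\eta(\cos\chi+\sin\chi)\big|\le\frac{4Fw\tau}{\hbar},
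\end{equation}
where
\begin{equation}\label{eta}
\eta=\exp\!\left[-\Gamma\tau-\int_0^T\!\gamma(\Delta(t))\,dt-\frac{k^2\delta x^2}{2}\right].
\end{equation}
\end{result}

The derivation is in Appendix~\ref{app:signal}. For the parameters~\eqref{params}, $w=0.56\,$nm and the right side of Eq.~\eqref{signal} is $2\times10^{-6}$. The ideal violation is $\langle s\rangle-1=3.2\times10^{-3}$. Ground-state cooling is not essential. A thermal packet with $w=100\,$nm raises the error bound only to $3\times10^{-4}$, although it widens the pattern in proportion.

\paragraph{Decoherence.}
Up to the small error just bounded, $a_j=\eta\cos\chi$ and $b_j=\eta\sin\chi$. For $0<\chi\le\pi/2$, Eq.~\eqref{crit} is then violated exactly when
\begin{equation}\label{threshold}
\eta\,(1+\sin\chi)>1 .
\end{equation}
The dephased two-qubit state is itself entangled exactly when $\sinh\Gamma\tau<\sin\chi$~\cite{hanif,feng}. With an ideal readout, both conditions read $\Gamma\tau<\chi+O(\chi^2)$. For our $\chi$ the two thresholds differ by less than $0.2\%$. Almost nothing is lost by omitting $\sigma_x\otimes\sigma_x$ and leaving the readout uncharacterized.

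The readout decoheres according to the branch separation $\Delta(t)\le d$, and not according to the magnified width. It therefore adds at most $\Gamma T$ to the exponent in Eq.~\eqref{eta}. This is $1\%$ of $\Gamma\tau$ in cases A and B, and $1.6\,\Gamma\tau$ in case C.

The threshold itself is severe: $\Gamma<1.1\times10^{-3}\,{\rm s}^{-1}$. The rates of about $0.7\,{\rm s}^{-1}$ quoted in Ref.~\cite{yi} are far above it, and at those rates the spatial qubits are separable. No choice of witness can change this. General bounds of this kind are given in Ref.~\cite{li}.

\paragraph{Number of runs.}
Suppose that in every run the state is separable, given all earlier data. Then the mean score $\bar s$ of $N$ runs obeys
\begin{equation}\label{pvalue}
\Pr\big[\bar s\ge1+4\sqrt2\,\epsilon+t\big]\le e^{-Nt^2/16},\qquad t>0,
\end{equation}
even if the apparatus drifts or has memory. If the true mean exceeds the bound~\eqref{robust} by $g$, then $N=64g^{-2}\ln(1/\alpha)$ runs make both error probabilities at most $\alpha$. In the ideal case $g\simeq\chi$. Any test on copies of the same state, even with joint measurements, needs $N\gtrsim4\chi^{-2}\ln(1/4\alpha)$ (Appendix~\ref{app:stats}). Our protocol is thus within a factor of 16 of the quantum limit as $\chi,\alpha\to0$.

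The variance of the ideal score is close to 3, so a conventional three-standard-deviation result takes $27/\chi^2=2.6\times10^6$ runs. This counts every run. The order-of-magnitude estimate of $10^5$ in Ref.~\cite{yi} does not include the acceptance of its narrow detectors.

\paragraph{Force noise.}
A stray uniform force $f(t)$ during the readout shifts the fringe phase by $\hbar^{-1}\int f\Delta\,dt$, up to a sign. In particular, for $M\gg1$ and $\kappa\ll1$, an offset $\delta$ of the inverted potential shifts it by about $kM\delta$. To lose at most a quarter of the signal, the offset must be reproducible to $7\times10^{-18}\,$m in case B and to $1.3\times10^{-15}\,$m in case C. The first figure is comparable to the detector stability that Eq.~\eqref{freefringe} demands in Ref.~\cite{yi}. Magnification therefore relaxes the detector resolution, but only a slower readout relaxes the vibration isolation. Fluctuations of the plate~\cite{bulling} must also fit within the budget~\eqref{threshold}.

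\section{Conclusions}

We have shown that gravitationally induced entanglement can be witnessed from position measurements with no spin and no squeezing. The witness $\langle s\rangle\le1$ needs a trusted phase pulse, a trusted measurement of side and a local readout. It holds for all separable states, whatever that readout does. A kick, a weak trap and an inverted potential give the fringes in the least time their class allows without compression. At equal readout time they replace a squeezing factor of $6\times10^6$ by 1 and widen the fringes from 2\,fm to 5.6\,pm.

These are theoretical results, and all numbers above are evaluations of closed formulas. They do not establish that the experiment is feasible today. The initial superposition, a decoherence rate below $\chi/\tau$, and the stability of the potentials remain open experimental problems. Our optimality statement also covers only potentials that are quadratic after the kick. Whether other potentials can be faster is a question we leave open.

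\appendix

\section{The witness on separable states}\label{app:witness}

\emph{Phase average.} By (A3), the readout of mass $j$ is a positive operator-valued measure $E(d\zeta)$ on the unit disk. Put $V=\int\zeta\,E(d\zeta)$. By Naimark's theorem, $V$ is the compression of a normal operator with spectrum in the disk, so $\|V\|\le1$. Conjugation by the pulse gives
\begin{align}
e^{-i\vartheta P_R}Ve^{i\vartheta P_R}={}&P_LVP_L+P_RVP_R\nonumber\\
&+e^{-i\vartheta}P_RVP_L+e^{i\vartheta}P_LVP_R .
\end{align}
Multiply by $e^{i\vartheta}$ and average over the four phases. Both $e^{i\vartheta}$ and $e^{2i\vartheta}$ average to zero, so only
\begin{equation}
K=P_RVP_L,\qquad\|K\|\le1,
\end{equation}
survives. With (A1) and (A2),
\begin{equation}\label{moments}
\begin{aligned}
\langle\xi\rangle_1&=2\Tr[\rho\,(K_1\otimes I)],\\
\langle z\xi\rangle_1&=2\Tr[\rho\,(K_1\otimes Z)],
\end{aligned}
\end{equation}
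and likewise for $j=2$.

\emph{Proof of (a).} Since $K^\dagger K\le P_L$, we can define a map $J$ from the Hilbert space $\mathcal H$ of one mass into $\mathbb C^2\otimes(\mathcal H\oplus\mathcal H)$ by
\begin{align}
Jh={}&|L\rangle\otimes\big(Kh\oplus\sqrt{P_L-K^\dagger K}\,h\big)\nonumber\\
&+|R\rangle\otimes(P_Rh\oplus0).
\end{align}
Here $|L\rangle,|R\rangle$ denote the basis of an abstract qubit. Direct multiplication gives
\begin{equation}
\begin{aligned}
J^\dagger(|L\rangle\langle L|\otimes I)J&=P_L,\\
J^\dagger(|R\rangle\langle R|\otimes I)J&=P_R,\\
J^\dagger(|R\rangle\langle L|\otimes I)J&=P_RK=K .
\end{aligned}
\end{equation}
The first two lines show that $J$ is an isometry. Hence $\Phi(\varrho)=\Tr_{\mathcal H\oplus\mathcal H}J\varrho J^\dagger$ is a channel. Its adjoint sends $\sigma_z$ to $Z$, and $\sigma_x-i\sigma_y=2|R\rangle\langle L|$ to $2K$. The real and imaginary parts of Eq.~\eqref{moments} now give Eq.~\eqref{pauli}.

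\emph{Proof of (b).} Local channels preserve separability, so it suffices to consider qubits. For a product state with Bloch vectors $(x_j,y_j,z_j)$, the Cauchy--Schwarz inequality gives
\begin{align}
|y_1z_2|+|z_1y_2|&\le\sqrt{(y_1^2+z_1^2)(y_2^2+z_2^2)}\nonumber\\
&\le\sqrt{(1-x_1^2)(1-x_2^2)} .
\end{align}
Average over a mixture of product states, denoting the average by a bar. A second use of Cauchy--Schwarz gives
\begin{equation}
|b_1|+|b_2|\le\sqrt{\big(1-\overline{x_1^2}\big)\big(1-\overline{x_2^2}\big)} .
\end{equation}
Since $\overline{x_j^2}\ge a_j^2$, Eq.~\eqref{crit} follows. The argument still holds if the readouts depend on the classical variable labeling the mixture. By the inequality of arithmetic and geometric means,
\begin{equation}
2\langle s\rangle\le\sum_{j}\Big(a_j+\frac{1-a_j^2}{2}\Big)=2-\sum_j\frac{(1-a_j)^2}{2}\le2 .
\end{equation}

For the converse, put $n_j=\sqrt{1-a_j^2}$ and take a qubit on each side, with $K=|R\rangle\langle L|$. This $K$ is realized by the measure $E(d\theta)=|\theta\rangle\langle\theta|\,d\theta/2\pi$, with $|\theta\rangle=|L\rangle+e^{i\theta}|R\rangle$ and $\zeta=e^{-i\theta}$. Choose the product state with Bloch vectors
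\begin{equation}
\begin{aligned}
&(a_1,\,-c_1n_1\cos\mu,\;n_1\sin\mu),\\
&(a_2,\,-c_2n_2\sin\mu,\;n_2\cos\mu),
\end{aligned}
\end{equation}
where $|c_j|\le1$. It has $b_1=c_1n_1n_2\cos^2\mu$ and $b_2=c_2n_1n_2\sin^2\mu$. These values cover the whole region~\eqref{crit}.

\emph{Proof of (c).} Write $X_j,Y_j,Z_j$ for the Pauli operators of the two output qubits. Then $2-2\langle s\rangle=\langle W\rangle$, where
\begin{align}
W&=2-X_1-X_2+Y_1Z_2+Z_1Y_2\nonumber\\
&=(1-X_1)(1-X_2)+W',\\
W'&=1-X_1X_2+Y_1Z_2+Z_1Y_2 .
\end{align}
The operator $W'$ is the witness of Ref.~\cite{chev}, up to a sign convention, and $(1-X_1)(1-X_2)\ge0$. The partial transpose of $W'$ is $(1-X_1X_2)(1+Y_1Z_2)$, which is four times a rank-one projector. Hence $\langle W\rangle\ge-4\mathcal N$, where the negativity $\mathcal N$ is the modulus of the sum of the negative eigenvalues of the partially transposed state. Negativity cannot increase under local channels~\cite{vidal}, so the bound $\mathcal N\ge(\langle s\rangle-1)/2$ also holds for $\rho$.

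\section{Readout dynamics and time optimality}\label{app:readout}

\emph{Linear evolution.} Count time from the kick. In the Heisenberg picture $x(t)=A(t)x+B(t)p$. Both $A$ and $B$ solve $\ddot y=-\Omega^2y$, with $A(0)=1$, $\dot A(0)=B(0)=0$ and $\dot B(0)=1/m$. Write
\begin{equation}
A+im\omega_0B=re^{i\varphi},\qquad\varphi(0)=0 .
\end{equation}
A ground-state packet has position variance $\sigma^2$ and momentum variance $(m\omega_0\sigma)^2$, so its width is $\sigma r$. Separating the equation of motion into modulus and phase gives
\begin{equation}\label{ermakov}
\dot\varphi=\frac{\omega_0}{r^2},\qquad\ddot r=-\Omega^2r+\frac{\omega_0^2}{r^3},
\end{equation}
with $r(0)=1$ and $\dot r(0)=0$.

The branch separation is $\Delta=dA-qB$. Since $A$ and $B$ never vanish together, $\Delta(T)=0$ requires $B(T)\neq0$ and $q=dA(T)/B(T)$. The fringe wavenumber is the relative momentum divided by $\hbar$. Using $A\dot B-\dot AB=1/m$, we obtain
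\begin{equation}
k=-\frac{m\dot\Delta(T)}{\hbar}=\frac{d}{\hbar B(T)}=\frac{d}{2\sigma^2M\sin\varphi(T)} .
\end{equation}
This is Eq.~\eqref{period} with $\sin\psi=|\sin\varphi(T)|$. Because $\varphi$ increases from zero,
\begin{equation}\label{phasebound}
\varphi(T)\ge\psi .
\end{equation}

\emph{Proof of (a).} In the first stage $r=1$ and $\varphi=\omega_0t$. In the second stage, with $y=\lambda(t-t_1)$,
\begin{equation}
re^{i\varphi}=e^{i\omega_0t_1}(\cosh y+i\kappa\sinh y).
\end{equation}
Therefore
\begin{equation}\label{rstage2}
\begin{aligned}
r^2&=1+(1+\kappa^2)\sinh^2y,\\
\varphi&=\omega_0t_1+\arctan(\kappa\tanh y).
\end{aligned}
\end{equation}
So $r\ge1$ throughout, and Eq.~\eqref{times} gives $r(T)=M$ and $\varphi(T)=\psi$. With $q=m\omega_0d\cot\psi$,
\begin{equation}
\Delta=d\,r\,\frac{\sin(\psi-\varphi)}{\sin\psi}.
\end{equation}
This decreases in the first stage. In the second stage it solves $\ddot\Delta=\lambda^2\Delta$ and vanishes at $T$. It is thus a positive multiple of $\sinh\lambda(T-t)$, which also decreases.

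For $\zeta=e^{-ikx}$ the operator $V$ of Appendix~\ref{app:witness} is
\begin{equation}
V=e^{iq|x|/2\hbar}\,e^{-ik(Ax+Bp)}\,e^{-iq|x|/2\hbar},
\end{equation}
with $A$ and $B$ taken at time $T$. The middle factor equals $e^{-ikAx/2}e^{-ipd/\hbar}e^{-ikAx/2}$. For $0<x<d$ we have $|x|-|x-d|=2x-d$, so on a wavefunction $h$
\begin{equation}
(Vh)(x)=e^{i(2x-d)(q/\hbar-kA)/2}\,h(x-d).
\end{equation}
The phase vanishes because $q=\hbar kA$. Hence $K$ acts as the translation by $d$ on every wavefunction supported in $(-d,0)$. For a state supported in $|x|<d$ it follows that $\langle\xi\rangle=2\langle K\rangle=2\langle e^{-ipd/\hbar}\rangle$.

A preceding free flight replaces $B$ by $B+A\tau/m$ in the expression for the width. The squared width becomes
\begin{equation}
\sigma^2r^2\big[\cos^2\varphi+(\sin\varphi+\omega_0\tau\cos\varphi)^2\big].
\end{equation}
This is at least $\sigma^2$, since $0\le\varphi\le\pi/2$. Its value at $T$ gives $w_T$ in Table~\ref{tab}.

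\emph{Proof of (b).} Take any readout with $r\ge1$ and $\Omega^2\ge-\lambda^2$. Define $v(r)\ge0$ by
\begin{equation}
v(r)^2=\lambda^2(r^2-1)+\omega_0^2(1-r^{-2}).
\end{equation}
We first show that $\dot r\le v(r)$. By Eq.~\eqref{ermakov}, the quantity $Q=\dot r^2-v(r)^2$ obeys
\begin{equation}
\dot Q=-2r\dot r\,(\Omega^2+\lambda^2).
\end{equation}
Suppose $\dot r(t)>0$, and let $t_0$ be the last earlier time at which $\dot r=0$. Such a time exists because $\dot r(0)=0$. Then $Q(t_0)\le0$, and $\dot Q\le0$ on $(t_0,t)$. Hence $Q(t)\le0$, as claimed. If $\dot r(t)\le0$ the claim is trivial.

Now put
\begin{equation}
\mathcal I(r)=\int_1^r\frac{1-y^{-2}}{v(y)}\,dy .
\end{equation}
The integrand is nonnegative and continuous, and it tends to zero as $y\to1$. The bound on $\dot r$ gives $d\mathcal I/dt\le1-r^{-2}$. With Eqs.~\eqref{ermakov} and~\eqref{phasebound},
\begin{equation}\label{Tbound}
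T=\frac{\varphi(T)}{\omega_0}+\int_0^T(1-r^{-2})\,dt\ \ge\ \frac{\psi}{\omega_0}+\mathcal I(M).
\end{equation}
Our sequence has $\varphi(T)=\psi$, and Eq.~\eqref{rstage2} shows that it has $\dot r=v(r)$ throughout. It therefore attains equality in Eq.~\eqref{Tbound}.

\emph{Proof of (c).} If $r\ge1/S$, then $\psi\le\varphi(T)\le\omega_0S^2T$. Conversely, any smooth positive $r(t)$ with $r(0)=1$ and $\dot r(0)=0$ is realized by $\Omega^2=\omega_0^2/r^4-\ddot r/r$. Let $r$ fall to $1/S$ in a short time $t'$, stay there, and rise to $M$ in another time $t'$. Choose the length of the stay so that $\varphi(T)=\psi$. Then $T\le\psi/(\omega_0S^2)+2t'$.

\emph{The sequence of Ref.~\cite{ori}.} At a time $y/\lambda$ into its inverted stage, $A=e^{-y}/\sqrt2$ and $m\omega_0B=\kappa e^{y}/\sqrt2$. For $\kappa<1$ the minimum of $r^2$ is $\kappa$, so $S=\sqrt{\lambda/\omega_0}$.

\emph{Smooth kicks.} The kick needs to be linear in $x$ only across each packet. A pulse proportional to $\cos(\pi x/d)+\frac1{27}\cos(3\pi x/d)$ is linear near $x=\pm d/2$ up to a relative correction $\frac3{40}(\pi u/d)^4$, where $u$ is the distance from the packet center. In case B the packets are kicked to $0.3\,$mm/s, and the residual phase at $u=w$ is about $10^{-10}\,$rad.

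\section{The predicted signal}\label{app:signal}

\emph{Entangling stage.} Represent each mass by a qubit and a displacement $u_j$, with $x_j=u_j-Z_jd/2$. On the region $|u_j|<d/2$ this representation is unitary, and the operator $K$ of Result~\ref{r2} is $|R\rangle\langle L|\otimes I$. The weight outside the region is what Result~\ref{r3} neglects. For a Gaussian packet it is at most $2e^{-d^2/8w^2}$, and here $d/w\approx2\times10^4$. Initially each qubit is in $|+\rangle=(|L\rangle+|R\rangle)/\sqrt2$, uncorrelated with $u_j$.

Let $\rho_0(t)$ be the evolution with $U$ replaced by its value at $u_1=u_2=0$,
\begin{equation}
U_0={\rm const}-\frac{\hbar\chi}{2\tau}Z_1Z_2 .
\end{equation}
The environment applies unitaries $e^{ilx_j}=e^{ilu_j}e^{-ilZ_jd/2}$ at a rate $\nu(dl)$ that is symmetric in $l$. Thus $\gamma(y)=\int(1-\cos ly)\,\nu(dl)$. These unitaries factorize, and the kinetic energy acts on $u_j$ alone. So the qubits obey a closed equation under $U_0$. Their state at time $\tau$ is $e^{i\chi Z_1Z_2/2}|{+}{+}\rangle$, with the coherence of each qubit multiplied by $e^{-\Gamma\tau}$. Given $Z_2=z$, the mean of $2|R\rangle\langle L|$ on qubit~1 is
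\begin{equation}\label{cond}
e^{-\Gamma\tau}e^{i\chi z},
\end{equation}
and the same holds with the masses exchanged.

The true evolution contracts the trace norm, so Duhamel's formula gives
\begin{equation}
\|\rho(\tau)-\rho_0(\tau)\|_1\le\frac1\hbar\int_0^\tau\big\|[U-U_0,\rho_0(t)]\big\|_1\,dt .
\end{equation}
For Hermitian $O$ we have $\|[O,\rho_0]\|_1\le2(\Tr O^2\rho_0)^{1/2}$. Also $|U-U_0|\le F|u_1-u_2|$. Under $\rho_0$ the two displacements are independent and centered, so $\langle(u_1-u_2)^2\rangle\le2w^2$. Hence
\begin{equation}\label{duhamel}
\|\rho(\tau)-\rho_0(\tau)\|_1\le\frac{2\sqrt2\,Fw\tau}{\hbar}.
\end{equation}

\emph{Readout stage.} Evolve $e^{-ikx}$ backwards from $T$ to $t$. Under a quadratic Hamiltonian it remains a phase-space displacement. Its position shift solves the classical equation of motion, vanishes at $T$ and equals $d$ at $t=0$. That shift is therefore $\Delta(t)$. The environment multiplies a displacement with position shift $y$ by $e^{-\gamma(y)dt}$ in each interval $dt$. Similarly, a uniform force $f$ multiplies it by a phase of magnitude $fy\,dt/\hbar$. Detector blur contributes the factor $e^{-k^2\delta x^2/2}$.

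The operator $K$ is thus multiplied by $\eta e^{\Gamma\tau}\le1$. Together with Eq.~\eqref{cond}, this gives $a_j=\eta\cos\chi$ and $b_j=\eta\sin\chi$ in the state $\rho_0$. The observable whose mean is $\langle s\rangle$ is
\begin{equation}
\tfrac12\eta e^{\Gamma\tau}(X_1-Y_1Z_2+X_2-Z_1Y_2).
\end{equation}
Its norm is at most $\sqrt2$, so Eq.~\eqref{duhamel} yields Eq.~\eqref{signal}.

\emph{Threshold and tolerances.} With these values, Eq.~\eqref{crit} is violated when $\eta^2\cos^2\chi+2\eta\sin\chi-1>0$. The left side factorizes as
\begin{equation}
[\eta(1+\sin\chi)-1]\,[\eta(1-\sin\chi)+1],
\end{equation}
which proves Eq.~\eqref{threshold}. An error $\delta k$ multiplies the visibility of a Gaussian pattern by $e^{-\delta k^2w_T^2/2}$. The tolerances in Table~\ref{tab} follow from setting $k\,\delta x$ and $w_T\delta k$ equal to $\sqrt{\chi/2}$.

\section{Imperfections and finite statistics}\label{app:stats}

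The score lies in an interval of length $4\sqrt2$. A change of the distribution by $\epsilon$ in total variation therefore changes its mean by at most $4\sqrt2\,\epsilon$, which proves Eq.~\eqref{robust}. By the triangle inequality the following contributions to $\epsilon$ add.

\emph{Pulse shape.} Let the actual pulse be $e^{i\vartheta h(x)}$, and put $\mu^2=\langle(h-P_R)^2\rangle$. The actual and ideal pulses map a purification of $\rho$ to vectors at most $|\vartheta|\mu$ apart. The mean of $|\vartheta|$ is $\pi/2$, so the contribution is at most $\pi\mu/2$. The quantity $\mu$ depends only on the position distribution at time $\tau$, which can be recorded in step~2. For $h=[1+\sin(\pi x/d)]/2$ and our packets, $\mu\approx10^{-8}$. A relative amplitude error of $10^{-5}$ gives $\mu\approx7\times10^{-6}$.

\emph{Side measurement.} The contribution is at most the probability that the reported $z$ is wrong. A run with no reported side must be assigned a value of $z$ and counted.

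\emph{Parking.} Suppose that for a time $t_p$ the masses are coupled by a potential whose values lie in an interval of length $E$. The potential may be an operator or may depend on the classical outcome $z$. After subtracting a constant, its norm is at most $E/2$. By Duhamel's formula the coupled and uncoupled evolutions differ by at most $Et_p/2\hbar$ in norm, which bounds the contribution. For $E=Gm^2/D$ and $t_p=1\,$ms it is $1.1\times10^{-5}$.

\emph{Statistics.} We use the Azuma--Hoeffding inequality~\cite{hoeffding} in the following form. If $N$ random variables lie in an interval of length $\ell$, and each has conditional mean at most $c$ given its predecessors, then their average is at least $c+t$ with probability at most $e^{-2Nt^2/\ell^2}$. Taking $\ell=4\sqrt2$ gives Eq.~\eqref{pvalue}. Placing the decision threshold at $t=g/2$, and applying the same inequality to $-s$, gives the stated number of runs.

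For the lower bound, a valid test must distinguish $N$ copies of $e^{i\chi Z_1Z_2/2}|{+}{+}\rangle$ from $N$ copies of the separable state $|{+}{+}\rangle$. Two pure states with squared overlap $\mathcal F$ can be distinguished with both errors at most $\alpha<1/2$ only if $\mathcal F\le4\alpha(1-\alpha)$~\cite{helstrom}. Here $\mathcal F=\cos^{2N}(\chi/2)$, so
\begin{equation}
N\ge\frac{\ln(1/4\alpha)}{-2\ln\cos(\chi/2)}\simeq\frac{4}{\chi^2}\ln\frac1{4\alpha}.
\end{equation}

Finally, Eq.~\eqref{score} gives $s^2=4+4\cos(2kx-2\vartheta+\pi z/2)$. The distribution of $(x,z)$ contains only the harmonics $1$ and $e^{\pm i\vartheta}$, so the cosine averages to zero over the four phases. Hence $\langle s^2\rangle=4$, and the variance is $4-\langle s\rangle^2\simeq3$.

\end{document}
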